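\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Maximal families of surfaces not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational plane curves of degree $d$ depend on $3d-1$ parameters. We solve the corresponding problem for surfaces of large degree. Rational surfaces of degree $d$ in $\PP^3$ depend on $(d+1)^2+2$ parameters, and the surfaces with a point of multiplicity $d-1$ form the only family of this dimension, even among all surfaces not of general type. We also bound the dimension of any family of surfaces not of general type in terms of the degree and the sectional genus, and find the asymptotic answer in every $\PP^n$.
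\end{abstract}

\maketitle

\section{Introduction}
An integral complex surface of degree $d$ in $\PP^3$ is a \emph{monoid} if it has a point of multiplicity $d-1$. Projection from that point shows that a monoid is rational; see \cite{JLP} for their geometry. Since a smooth surface of degree $d\geq 5$ is of general type, it is natural to ask how large a family of rational surfaces of degree $d$ can be. In this paper, we show that for large $d$ the monoids form the largest such family. They remain the largest when one allows all surfaces whose resolutions are not of general type. No assumption is made on the singularities.

For curves the answer is classical. A family of integral plane curves of degree $d$ and geometric genus $g$ has dimension at most $3d+g-1$, and the Severi varieties attain the bound \cite{Zariski}. Eisenbud and Harris \cite{EisenbudHarris} found the largest families of curves of given degree in $\PP^n$, and Slavov \cite{Slavov} and Tseng \cite{Tseng} studied the largest families of hypersurfaces with positive-dimensional singular locus. Similar questions arise in hyperbolicity. In high dimension and degree, Guo, Hou and Xie \cite{GHX} recently showed that the non-hyperbolic hypersurfaces have the same codimension as those containing a line. The Green--Griffiths conjecture predicts that a surface with a Zariski dense entire curve is not of general type (see \cite{Entire} for recent work). Under that conjecture, the following theorem also identifies the largest family of surfaces carrying such a curve.

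\begin{theorem}\label{thm-intro}
Let $\wW\subset|\OO_{\PP^3}(d)|$ be an irreducible family of integral surfaces that are not of general type.
\begin{enumerate}
\item If $d\geq 1200$, then
$$\dim \wW\leq (d+1)^2+2,$$
with equality if and only if the closure of $\wW$ is the closure of the family of monoids.
\item If the general member of $\wW$ is not a monoid, then
$$\dim\wW\leq \tfrac12 d^2+O(d^{3/2}),$$
with an absolute implied constant. The coefficient $\frac12$ is optimal.
\end{enumerate}
\end{theorem}

The \emph{sectional genus} of an integral surface in $\PP^n$ is the geometric genus of a general hyperplane section. Our first step is an analogue of the bound $3d+g-1$, valid in all degrees (see Corollary \ref{cor-genus} and Theorem \ref{thm-pn}).

\begin{theorem}\label{thm-introgenus}
Let $n\geq 3$. A family of integral surfaces in $\PP^n$ of degree $d$ and sectional genus $g$ that are not of general type has dimension at most
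$$2g+60(n+1)(d+1).$$
For fixed $n$, the largest dimension of a family of nondegenerate surfaces of degree $d$ in $\PP^n$ that are not of general type is $\frac{d^2}{n-2}+O(d)$. The same asymptotic formula holds for rational surfaces.
\end{theorem}

The standard bound for such a family comes from the normal sheaf of a resolution $S\to\PP^3$ \cite{Horikawa}. It gives $\dim\wW\leq h^0(K_S+4H)$, where $H$ is the pullback of the hyperplane class. For rational surfaces this number is $4g+6d-3\leq 2d^2+1$. We know of no better general estimate in the literature. Our results lower its leading coefficient by a factor of two, to the optimal value.

We use the normal sheaves of two hyperplane sections instead. We view these as curves on a partial minimal model of $S$, where they nearly determine the map to $\PP^n$. The first curve contributes about $g$ parameters, and the second contributes about half a parameter for each exceptional line. A large family therefore has many exceptional lines. After these lines are contracted, the Lazarsfeld--Mukai bundle of the hyperplane system becomes unstable. The destabilizing quotient produces a scroll of small degree containing the surface, and in the extreme case the lines of the scroll pass through the vertex of a monoid.

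The passage from a quotient of a Lazarsfeld--Mukai bundle to a scroll is taken from Coskun and Riedl \cite{CRquintic, CR}, who use it on curves to prove algebraic hyperbolicity. The use of Bogomolov instability to study linear systems goes back to Reider \cite{Reider} and Lazarsfeld \cite{Lazarsfeld}. The relation between the degree of a rational map and the second Chern class of its kernel bundle appears in the work of Moretti \cite{Moretti}. The contractions are those of classical adjunction theory \cite{Sommese}.

\subsection*{The organization of the paper} In \S\ref{sec-prelim}, we set up the parameter count, prove the general dimension bounds and construct the scroll. In \S\ref{sec-examples}, we compare these bounds with explicit families in $\PP^n$ and $\PP^3$ and complete the proofs of both theorems.

\section{Preliminaries}\label{sec-prelim}
In this section, we bound the dimension of a family in terms of the sectional genus and the number of exceptional lines of its general member. We then bound the number of exceptional lines on a surface in $\PP^3$ that is not a monoid. We use the classification of surfaces as in \cite{BHPV}. A surface is \emph{ruled} if its Kodaira dimension is $-\infty$.

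\subsection{Setup} Let $n\geq 3$. Let $\wW$ be an irreducible locally closed subvariety of the Hilbert scheme of $\PP^n$ parameterizing integral surfaces of degree $d$ that are not of general type. After shrinking $\wW$, we may assume that the sectional genus $g$ is constant. Let $k\subset\CC$ be a countable algebraically closed field over which $\wW$ is defined. Let $X\in\wW(\CC)$ be a member that lies on no proper closed subset of $\wW$ defined over $k$. If $X\subset \PP^n$ is defined over an extension $k'$ of $k$, then
$$\dim\wW\leq\operatorname{trdeg}_k k'.$$

We will build $k'$ as a tower of algebraically closed subfields of $\CC$. We say that an object \emph{costs} at most $c$ parameters if it is defined over an extension of the current field of transcendence degree at most $c$. A point of a $c$-dimensional variety defined over the current field costs at most $c$ parameters. In particular, a choice from a finite scheme costs nothing. Since $k$-points are Zariski dense in the dual projective space, general hyperplanes can be chosen over $k$. For a smooth projective variety $T$, let $\mu(T)$ be the least transcendence degree over $\QQ$ of a field over which $T$ can be defined. Then a model of $T$ costs at most $\mu(T)$ parameters.

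Let $f:S\to X$ be a resolution that contracts no $(-1)$-curve and let $H=f^*\OO(1)$. A general hyperplane pulls back to a smooth irreducible curve $C\subset S$ of genus $g$. Hence,
$$H^2=d,\qquad K_S\cdot H=2g-2-d,\qquad h^0(H)\leq 1+h^0(H|_C)\leq d+2.$$
On any surface obtained from $S$ by contracting curves, we measure degrees against the pushforward of $H$.

\begin{lemma}\label{lem-contract}
Let $\pi:T\to T'$ be the contraction of a $(-1)$-curve $E$. Let $D$ be a nef divisor on $T$, and set $D'=\pi_*D$ and $m=D\cdot E$. Then $D'$ is nef, and for every real number $a$,
$$D'^2=D^2+m^2,\qquad K_{T'}\cdot D'=K_T\cdot D-m,$$
$$D+aK_T=\pi^*(D'+aK_{T'})+(a-m)E.$$
If every $(-1)$-curve on $T$ has $D$-degree at least $a$, then every $(-1)$-curve on $T'$ has $D'$-degree at least $a$.
\end{lemma}
\begin{proof}
Nefness follows from the projection formula, and the identities follow from $D=\pi^*D'-mE$. A $(-1)$-curve $E'\subset T'$ that misses $\pi(E)$ is also a $(-1)$-curve on $T$. If $E'$ contains $\pi(E)$, then $D'\cdot E'=D\cdot\pi^*E'\geq D\cdot E\geq a$.
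\end{proof}

Every $(-1)$-curve on $S$ has positive degree. Contract $(-1)$-curves of degree $1$, one at a time, until none is left, and call the result $S_1$. Then contract $(-1)$-curves of degree at most $3$ until none is left, and call the result $Y$. We obtain
$$S\to S_1\to Y.$$
By Lemma \ref{lem-contract}, each curve contracted in the second stage has degree $2$ or $3$. Let $L$ and $H_Y$ be the pushforwards of $H$ to $S_1$ and $Y$. The number of curves contracted in the first stage is $L^2-d$.

We will use the cone theorem for surfaces in the following form. If $D$ is nef and $a\geq 0$, then $D+aK_T$ is nef provided that it is nonnegative on all $(-1)$-curves, on the fibers of any $\PP^1$-bundle structure on $T$, and on lines when $T=\PP^2$.

\subsection{Counting parameters} By Clifford's theorem and Riemann--Roch, a line bundle $N$ of degree at most $e$ on a smooth curve of genus $\gamma$, with $e\geq 0$, satisfies
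\begin{equation}\label{eq-clifford}
h^0(N)\leq \max\{e/2,\ e-\gamma\}+1.
\end{equation}

\begin{lemma}\label{lem-curves}
Let $T$ be a smooth projective surface defined over the current field. Let $\Gamma\subset T$ be an integral curve of geometric genus $\gamma$ with $2\gamma-2-K_T\cdot\Gamma\leq e$, where $e\geq0$. Then $\Gamma$ costs at most $\max\{e/2,\ e-\gamma\}+1$ parameters.
\end{lemma}
\begin{proof}
Take the closure of $[\Gamma]$ in the Hilbert scheme of $T$ over the current field. Its general member is an integral curve of geometric genus $\gamma$. By a theorem of Arbarello and Cornalba \cite{AC} (see also \cite{DS}), an irreducible family of integral curves on $T$ has dimension at most $h^0(N)$, where $N$ is the normal sheaf modulo torsion of the map from the normalization of a general member to $T$. Since $\deg N\leq 2\gamma-2-K_T\cdot\Gamma$, the lemma follows from (\ref{eq-clifford}).
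\end{proof}

The next statement is well known, and we include the short proof.

\begin{lemma}\label{lem-kuranishi}
A smooth projective variety $Z$ satisfies $\mu(Z)\leq h^1(T_Z)$.
\end{lemma}
\begin{proof}
Realize $Z$ as a complex fiber of a smooth projective family over a smooth irreducible affine $\overline{\QQ}$-variety $U$ of dimension $\mu(Z)$. Suppose $\mu(Z)>h^1(T_Z)$. Then the local map from $U$ to the Kuranishi space of $Z$ has a positive-dimensional central fiber. So the set of points of $U(\CC)$ whose fiber is isomorphic to $Z$ is uncountable. This set is a countable union of constructible sets, hence contains an algebraic curve. Some coordinate function on $U$ is nonconstant on this curve and takes an algebraic value at one of its points. That point has transcendence degree less than $\mu(Z)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-moduli}
Let $T$ be a smooth projective surface that is not of general type.
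\begin{enumerate}
\item If $T$ is a $\PP^1$-bundle over a curve of genus $q$, then $\mu(T)\leq 6q$.
\item If $T$ is ruled, then $\mu(T)\leq 18-2K_T^2$.
\item Suppose that $T$ is not ruled. Let $a,b>0$, and let $D$ be a nef divisor of degree at least $a$ on every $(-1)$-curve. If $\kappa(T)=1$, assume also that $D$ has degree at least $b$ on a fiber of the elliptic fibration. Then $K_T\cdot D\geq 0$ and
$$\mu(T)\leq 28+\max\{2/a,\ 15/b\}\,K_T\cdot D.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $B$ be the base curve. By Nagata's theorem \cite{Nagata}, $T$ has a section of self-intersection at most $q$. Hence $T$ is the projectivization of an extension of a line bundle $N$ of degree at most $q$ by $\OO_B$. The curve $B$ costs at most $3q$ parameters, $N$ at most $q$, and the extension class at most $h^0(K_B\otimes N)\leq 2q$.

Blowing up a point costs at most two parameters. A ruled surface other than $\PP^2$ is obtained from a $\PP^1$-bundle by $r\geq0$ blowups, and then $K_T^2=8-8q-r$ and $\mu(T)\leq 6q+2r$. This proves (2), which is clear for $\PP^2$.

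For (3), let $Z$ be the minimal model, reached by $r$ contractions, and let $D_Z$ be the pushforward of $D$. By Lemma \ref{lem-contract},
$$K_T\cdot D\geq K_Z\cdot D_Z+ar\geq 0,\qquad \mu(T)\leq\mu(Z)+2r.$$
If $\kappa(Z)=0$, then $h^1(T_Z)\leq 20$ and we are done by Lemma \ref{lem-kuranishi}. Otherwise, let $\phi:Z\to B$ be the elliptic fibration, with fiber $F$ and base of genus $q$. Write $\chi=\chi(\OO_Z)\geq 0$ and let $m_j$ be the multiplicities of the multiple fibers. The canonical bundle formula gives
$$K_Z\equiv\lambda F,\qquad \lambda=2q-2+\chi+\sum_j(1-1/m_j)>0.$$
Since $K_Z\cdot D_Z\geq b\lambda$, it suffices to show that $h^1(T_Z)\leq 15\lambda+28$.

By Riemann--Roch and Serre duality,
$$h^1(T_Z)=10\chi+h^0(T_Z)+h^0(\Omega_Z\otimes K_Z).$$
We have $\chi\leq\lambda+2$. We also have $h^0(T_Z)\leq 2$, because the connected automorphism group of a surface that is not ruled is an abelian variety acting with finite stabilizers.

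Let $\nu$ be the number of nonreduced fibers. A nonreduced fiber that is not multiple has Euler number at least $6$, and the Euler numbers of the fibers add up to $12\chi$. So there are at most $2\chi$ such fibers, and $2q+\nu\leq 2\lambda+4$. The saturation of $\phi^*K_B$ in $\Omega_Z$ is $\phi^*K_B+\Delta$, where $\Delta$ is the sum of $F_t-(F_t)_{\mathrm{red}}$ over all fibers. Therefore $h^0(\Omega_Z\otimes K_Z)\leq h^0(D_1)+h^0(D_2)$, where
$$D_1=K_Z+\phi^*K_B+\Delta,\qquad D_2=2K_Z-\phi^*K_B-\Delta.$$
Both $(3\lambda+2)F-D_1$ and $(2\lambda+2)F-D_2$ are numerically equivalent to effective $\QQ$-divisors. Since $D_i\cdot F=0$, a member of $|D_i|$ through $h^0(D_i)-1$ general points contains that many fibers. Intersecting with an ample divisor gives $h^0(D_1)\leq 3\lambda+3$ and $h^0(D_2)\leq 2\lambda+3$. Adding these bounds yields $h^1(T_Z)\leq 15\lambda+28$.
\end{proof}

\subsection{Bounding the dimension of a family} We treat separately the surfaces that are fibered by rational or elliptic curves of small degree.

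\begin{definition}
Let $\delta\geq 1$ be a real number. A \emph{$\delta$-pencil} on $X$ is a dominant rational map from $X$ to a smooth curve such that the closure of the general fiber is an integral curve of geometric genus at most $1$ and degree at most $\delta$.
\end{definition}

\begin{lemma}\label{lem-pencil}
If $X$ has a $\delta$-pencil, then
$$\dim\wW\leq g+3d+\big((n+1)\delta+n-2\big)(d+1).$$
\end{lemma}
\begin{proof}
Let $B$ be the base of the pencil. The curve $C$ has a plane model of degree $d$, so $\mu(C)\leq g+3d-1$ by Lemma \ref{lem-curves}. It dominates $B$. If $B$ has genus at least $2$, then $\mu(B)\leq\mu(C)$ by the de Franchis--Severi finiteness theorem. Otherwise $\mu(B)\leq1$. In both cases, $B$ costs at most $g+3d$ parameters.

Let $\delta'\leq\delta$ be the degree of the fibers. Let $R$ be the closure in the Chow variety of $\PP^n$ of the integral curves of degree $\delta'$ and geometric genus at most $1$. The rational curves depend on at most $(n+1)\delta'+n-3$ parameters and the elliptic curves on at most $(n+1)\delta'$. Thus $\rho=\dim R\leq (n+1)\delta+n-3$. The pencil defines a morphism $B\to R$. Its degree in the Chow embedding is the degree of the surface swept out by the fibers, namely $d$.

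Choose a finite linear projection $R\to\PP^\rho$ over $k$. The composition $B\to\PP^\rho$ is determined by at most $\rho+1$ effective divisors of degree $d$ and $\rho$ constants. Hence it costs at most $(\rho+1)(d+1)$ parameters. It has finitely many lifts to $R$, and the map $B\to R$ determines $X$.
\end{proof}

When there is no such pencil, the moduli of $Y$ are controlled by $K_Y\cdot H_Y$.

\begin{lemma}\label{lem-adjoint}
Assume that $\delta\geq 30$ and that $X$ has no $\delta$-pencil. Set $\eta=24g/\delta$. Then
$$\mu(Y)\leq 28+\tfrac12(K_Y\cdot H_Y+\eta)\qquad\mbox{and}\qquad K_Y\cdot H_Y\geq-36-\eta.$$
\end{lemma}
\begin{proof}
If $Y$ is not ruled, apply Lemma \ref{lem-moduli} (3) to $H_Y$ with $a=4$ and $b=30$.

Suppose that $Y$ is ruled and set $\tau=\delta/3\geq 10$. Starting from $Y$, contract $(-1)$-curves of degree less than $\tau$ until none is left. Call the result $Y'$. If $Y$ or $Y'$ is a $\PP^1$-bundle or $\PP^2$, then its fibers or lines have degree greater than $\delta=3\tau$, since $X$ has no $\delta$-pencil. By the cone theorem, $D=H_Y+4K_Y$ and $H_{Y'}+\tau K_{Y'}$ are nef. By Lemma \ref{lem-contract}, $H_Y+\tau K_Y$ is the sum of a nef and an effective divisor. Hence
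$$D\cdot H_Y+\tau D\cdot K_Y\geq 0.$$

Contracting a $(-1)$-curve of degree $m\leq 3$ changes $H^2+4K\cdot H$ by $m^2-4m\leq 0$. Therefore $D\cdot H_Y\leq d+4(2g-2-d)\leq 8g$, and we obtain
$$K_Y\cdot H_Y+4K_Y^2=D\cdot K_Y\geq-8g/\tau=-\eta.$$
The first assertion now follows from Lemma \ref{lem-moduli} (2), and the second from $K_Y^2\leq 9$.
\end{proof}

\begin{proposition}\label{prop-main}
Assume that $\delta\geq 30$ and that $X$ has no $\delta$-pencil. Then $L^2\leq 2g+34+24g/\delta$ and
$$\dim\wW\leq g+\frac{L^2}{2}+\frac{36g}{\delta}+(n-1)(d+2)+64.$$
\end{proposition}
\begin{proof}
Set $\eta=24g/\delta$ and $e=2g-2-K_Y\cdot H_Y$. By Lemma \ref{lem-contract}, $e-d$ is the sum of the degrees of the curves contracted by $S\to Y$. Together with Lemma \ref{lem-adjoint}, this gives
\begin{equation}\label{eq-e}
L^2\leq e\leq 2g+34+\eta,
\end{equation}
which includes the first assertion.

Choose coordinates over $k$ so that the hyperplanes $x_0=0$ and $x_1=0$ pull back to distinct smooth irreducible curves $C$ and $C'$ on $S$. We reconstruct $f$ in four steps.

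\textbf{Step 1:} The surface $Y$. By Lemma \ref{lem-adjoint}, it costs at most $g-\frac e2+27+\frac\eta2$ parameters.

\textbf{Step 2:} The image of $C$ in $Y$. It has geometric genus $g$ and class $H_Y$. By Lemma \ref{lem-curves} and (\ref{eq-e}), it costs at most $\frac e2+18+\frac\eta2$ parameters. Each blowup in $S_1\to Y$ is centered at a point where the image of $C$ has multiplicity $2$ or $3$. An integral curve has finitely many singular points. So $S_1$, the image $C_1\subset S_1$ of $C$, and $L=\OO(C_1)$ cost nothing more.

\textbf{Step 3:} The image of $C'$ in $S_1$. Each curve contracted by $S\to S_1$ has intersection number $1$ with the image of $C$, so $C_1$ is smooth and isomorphic to $C$. The image of $C'$ belongs to $|L|$. By (\ref{eq-clifford}) and (\ref{eq-e}), its cost is at most
$$\dim|L|\leq h^0(L|_{C_1})\leq \tfrac12L^2+18+\tfrac12\eta.$$
Each blowup in $S\to S_1$ is centered at one of the finitely many common points of the images of $C$ and $C'$. So $S$, $C$, $C'$ and $H=\OO(C)$ cost nothing more.

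\textbf{Step 4:} The map $f$. It is given by sections $\sigma_0,\dots,\sigma_n\in H^0(H)$, up to a common scalar. The divisors of $\sigma_0$ and $\sigma_1$ are $C$ and $C'$. Hence $f$ costs at most $1+(n-1)h^0(H)\leq 1+(n-1)(d+2)$ parameters.

The surface $X=f(S)$ is defined over the resulting field. The sum of the four costs is the stated bound.
\end{proof}

\begin{corollary}\label{cor-genus}
We have $\dim\wW\leq 2g+60(n+1)(d+1)$.
\end{corollary}
\begin{proof}
Set $N=(n+1)(d+1)\geq 8$ and $\delta=30+g/N$. If $X$ has a $\delta$-pencil, then Lemma \ref{lem-pencil} gives $\dim\wW\leq 2g+31N$. Otherwise, the two inequalities of Proposition \ref{prop-main} give
$$\dim\wW\leq 2g+48g/\delta+(n-1)(d+2)+81.$$
The last three terms are at most $48N$, $\frac32N$ and $\frac{21}2N$, respectively.
\end{proof}

\subsection{The case of $\PP^3$} In this subsection we take $n=3$. Regard $V=H^0(\OO_{\PP^3}(1))$ as a subspace of $H^0(S_1,L)$, and let $\Xi$ be its base scheme, which is finite. Define the Lazarsfeld--Mukai bundle $M$ by the sequence
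\begin{equation}\label{eq-LM}
0\to M\to V\otimes\OO_{S_1}\to \II_\Xi\otimes L\to 0.
\end{equation}
The sheaf $M$ is reflexive, hence locally free of rank $3$. Its dual is generated by $V^\vee$ away from $\Xi$.

\begin{lemma}\label{lem-chern}
We have $c_1(M^\vee)=L$ and $c_2(M^\vee)=d$.
\end{lemma}
\begin{proof}
As in the proof of Proposition \ref{prop-main}, a general member $C_1$ of the system is smooth and isomorphic to $C$. The scheme $\Xi$ is the base divisor of the series cut by $V$ on $C_1$. This series has degree $L^2$ and its moving part is $H|_C$. So $\Xi$ has length $L^2-d$. By (\ref{eq-LM}), $c_1(M)=-L$ and $c_2(M)=L^2-\operatorname{length}(\Xi)=d$.
\end{proof}

We need the following form of Bogomolov's theorem \cite[Theorem 7.3.3]{HL}. Let $\eE$ be a torsion-free sheaf of rank $r$ on a smooth complex projective surface, with $\Delta(\eE)=2rc_2(\eE)-(r-1)c_1(\eE)^2<0$. Then there is a saturated subsheaf $\fF\subset\eE$ with $0<\rk\fF<r$ such that the class
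$$\xi=\frac{c_1(\fF)}{\rk\fF}-\frac{c_1(\eE)}{r}$$
is positive on ample divisors and satisfies $\xi^2\geq-\Delta(\eE)/\big(r^2(r-1)\big)$.

\begin{proposition}\label{prop-quotient}
If $L^2>4d$, then $M^\vee$ has a torsion-free quotient $\qQ$ of rank $2$ such that $A=c_1(\qQ)$ is nef and
$$A\cdot L\leq d+A^2,\qquad A^2\leq 2d.$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem-chern}, $\Delta(M^\vee)=6d-2L^2<0$. Let $\fF$ and $\xi$ be given by Bogomolov's theorem. Then $\xi^2\geq(L^2-3d)/9>0$, and $\xi\cdot L>0$ because $L$ is nef and big. The quotient $\qQ=M^\vee/\fF$ is globally generated away from a finite set, so $A=c_1(\qQ)$ is nef.

Suppose that $\fF$ has rank $2$. Then $\xi=L/6-A/2$, so $0<\xi\cdot L\leq L^2/6$. The Hodge index theorem gives $(L^2-3d)/9\leq\xi^2\leq L^2/36$. This means that $L^2\leq 4d$, contrary to our assumption.

Hence $\fF$ is a line bundle and $\qQ$ has rank $2$. A general section of $\qQ^{\vee\vee}$ has finitely many zeros, so $c_2(\qQ)\geq c_2(\qQ^{\vee\vee})\geq0$. Therefore
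$$d=(L-A)\cdot A+c_2(\qQ)\geq A\cdot L-A^2.$$
Since $\xi=\frac23L-A$, we have $A\cdot L<\frac23L^2$. By the Hodge index theorem,
$$A^2\leq (A\cdot L)^2/L^2\leq\tfrac23A\cdot L\leq\tfrac23(d+A^2),$$
and so $A^2\leq 2d$.
\end{proof}

We now turn $\qQ$ into a scroll, as is done over a curve in \cite[\S2]{CR}. At a general point $x\in S$, the subsheaf $\qQ^\vee\subset M\subset V\otimes\OO_{S_1}$ gives a pencil of linear forms vanishing at $f(x)$. These forms cut out a line $\psi(x)$ through $f(x)$. We obtain a rational map
$$\psi:S\dashrightarrow\GG(1,3)\subset\PP^5.$$
Let $T$ be a smooth projective model of $S$ on which $\psi$ is a morphism that contracts no $(-1)$-curve, and let $P=\psi^*\OO(1)$ on $T$.

\begin{lemma}\label{lem-scroll}
Assume that $L^2>4d$, that $X$ is not a monoid, and that $X$ has no $1$-pencil. Then $2\leq P^2\leq A^2$. Moreover, the pullback of $\OO(1)$ under $\psi|_C$ has degree at most $A\cdot L$.
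\end{lemma}
\begin{proof}
On $S_1$, the map $\psi$ is given by the sections $\wedge^2V^\vee\to H^0(\det\qQ)$, which have finitely many common zeros. This gives both upper bounds.

Suppose that $P^2=0$. The map $\psi$ is not constant, so its image is a curve. A general fiber of $\psi$ is mapped by $f$ into a line. The Stein factorization of $\psi$ is then a $1$-pencil, which we have excluded.

Suppose that $P^2=1$. Then $\psi$ maps $T$ birationally onto a plane contained in $\GG(1,3)$. Such a plane parameterizes either the lines in a plane of $\PP^3$ or the lines through a point $p$. In the first case $X$ is a plane, which has a $1$-pencil. In the second case $\psi$ is the projection of $X$ from $p$. Since it is birational, $p$ has multiplicity $d-1$ and $X$ is a monoid. Hence $P^2\geq 2$.
\end{proof}

\begin{corollary}\label{cor-lines}
Let $d\geq 4$. If $X$ is not a monoid and has no $1$-pencil, then $L^2\leq\frac12(d+2)^2$.
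\end{corollary}
\begin{proof}
Since $4d\leq\frac12(d+2)^2$, we may assume that $L^2>4d$. By Proposition \ref{prop-quotient} and Lemma \ref{lem-scroll}, we have $2\leq A^2\leq 2d$. The Hodge index theorem gives
$$L^2\leq\frac{(d+A^2)^2}{A^2}.$$
The right side is a convex function of $A^2$. It is therefore at most $\max\{\frac12(d+2)^2,\frac92d\}$, which equals $\frac12(d+2)^2$ for $d\geq4$.
\end{proof}

\section{Examples}\label{sec-examples}
In this section, we exhibit large families of surfaces and use the bounds of \S\ref{sec-prelim} to show that they are extremal. We keep the notation of the setup.

\subsection{Nondegenerate surfaces in $\PP^n$} Fix $n\geq3$ and let $\Sigma\subset\PP^{n-1}$ be a smooth rational normal surface scroll, or the plane if $n=3$. It has degree $n-2$. Let $h$ be its hyperplane class and, if $n\geq 4$, let $F$ be the class of a ruling.

\begin{lemma}\label{lem-pn}
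For large $d$, there is a family of nondegenerate rational surfaces of degree $d$ in $\PP^n$ of dimension $\frac{d^2}{n-2}+O(d)$.
\end{lemma}
\begin{proof}
Write $d=(j+1)(n-2)+i$ with $0\leq i<n-2$, and set $D=jh+iF$. When $n=3$, this means $D=jh$. Choose general sections $u\in H^0(D)$ and $v\in H^0(D+h)$ and consider the map
$$[v:ux_1:\dots:ux_n]:\Sigma\dashrightarrow\PP^n.$$
Projection from $[1:0:\dots:0]$ is a birational inverse. The image is nondegenerate because $u$ does not divide $v$. The base scheme is the transverse intersection $u=v=0$, so the image has degree
$$(D+h)^2-D\cdot(D+h)=h\cdot(D+h)=d.$$
The image determines $(u,v)$ up to a common scalar. Hence these surfaces form a family of dimension
$$h^0(D)+h^0(D+h)-1=(n-2)j^2+O(j)=\frac{d^2}{n-2}+O(d).$$
\end{proof}

\begin{theorem}\label{thm-pn}
The largest dimension of a family of nondegenerate surfaces of degree $d$ in $\PP^n$ that are not of general type is $\frac{d^2}{n-2}+O(d)$. The same holds for rational surfaces.
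\end{theorem}
\begin{proof}
A general hyperplane section is a nondegenerate integral curve in $\PP^{n-1}$. Castelnuovo's bound gives $2g\leq d^2/(n-2)$. Now apply Corollary \ref{cor-genus} and Lemma \ref{lem-pn}.
\end{proof}

This completes the proof of Theorem \ref{thm-introgenus}. It also shows that the coefficient of $g$ in Corollary \ref{cor-genus} cannot be lowered for any $n$.

\subsection{Monoids in $\PP^3$} A monoid with vertex $[1:0:0:0]$ has an equation
$$x_0F_{d-1}(x_1,x_2,x_3)+F_d(x_1,x_2,x_3)=0,$$
where $F_i$ is a form of degree $i$.

\begin{lemma}\label{lem-monoids}
For $d\geq3$, the monoids of degree $d$ form an irreducible family of dimension $(d+1)^2+2$.
\end{lemma}
\begin{proof}
The equations above form a vector space of dimension $\binom{d+1}2+\binom{d+2}2=(d+1)^2$. By Bertini's theorem, the general one defines an integral surface that is singular only at the vertex. We subtract one parameter for scaling and add three for the vertex.
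\end{proof}

\begin{theorem}\label{thm-monoids}
Let $n=3$ and $d\geq1200$. Then $\dim\wW\leq(d+1)^2+2$, with equality if and only if the closure of $\wW$ is the closure of the family of monoids.
\end{theorem}
\begin{proof}
If $X$ is a monoid, then $\wW$ lies in the closure of the family of monoids, and we conclude by Lemma \ref{lem-monoids}. Assume that $X$ is not a monoid. Set $\delta=d/16\geq 30$ and recall that $g\leq d^2/2$.

\textbf{Case 1:} $X$ has a $\delta$-pencil. By Lemma \ref{lem-pencil},
$$\dim\wW\leq\frac{d^2}2+3d+\Big(\frac d4+1\Big)(d+1)\leq\frac34d^2+5d.$$

\textbf{Case 2:} $X$ has no $\delta$-pencil. By Proposition \ref{prop-main} and Corollary \ref{cor-lines},
$$\dim\wW\leq\frac{d^2}2+\frac{(d+2)^2}4+288d+2(d+2)+64=\frac34d^2+291d+69.$$

Since $d^2/4\geq300d$, in both cases $\dim\wW<d^2$.
\end{proof}

\begin{remark}
We have not tried to optimize the number $1200$. Some restriction on $d$ is necessary, since quartic K3 surfaces depend on $34$ parameters and quartic monoids on $27$. The argument relies on the classification of surfaces, and we do not know whether monoids are also extremal among hypersurfaces of higher dimension.
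\end{remark}

\subsection{Surfaces in $\PP^3$ that are not monoids} The cones over smooth plane curves of degree $d\geq3$ are ruled and are not monoids. They form a family of dimension $\frac12d(d+3)+3$. We show that this is asymptotically the largest possible.

\begin{theorem}\label{thm-gap}
Let $n=3$. If the general member of $\wW$ is not a monoid, then $\dim\wW\leq\frac12d^2+O(d^{3/2})$.
\end{theorem}
\begin{proof}
All implied constants below are absolute. Set $\delta=30+\sqrt d$. If $X$ has a $\delta$-pencil, the theorem follows from Lemma \ref{lem-pencil}. If $g\leq d^2/4$, it follows from Corollary \ref{cor-genus}. If $X$ has no $\delta$-pencil and $L^2\leq4d^{3/2}$, it follows from Proposition \ref{prop-main}. We may therefore assume that $X$ has no $\delta$-pencil and that
$$g>d^2/4,\qquad L^2>4d^{3/2}.$$

Let $A$, $\psi$, $T$ and $P$ be as in Proposition \ref{prop-quotient} and Lemma \ref{lem-scroll}. Since $A\cdot L\leq3d$, the Hodge index theorem gives $A^2\leq9d^2/L^2<3\sqrt d$. Hence
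\begin{equation}\label{eq-P}
2\leq P^2\leq3\sqrt d,\qquad A\cdot L\leq d+3\sqrt d.
\end{equation}
This time we reconstruct $X$ from the scroll.

\textbf{Step 1:} The surface $T$. A general hyperplane of $\PP^5$ pulls back to a smooth irreducible curve $\Gamma\subset T$. Let $\gamma$ be its genus. A ratio of Pl\"ucker coordinates gives a nonconstant function $y$ on $\Gamma$ of degree at most $P^2$. The curve $\Gamma$ maps birationally to a curve in $X$. The degree of that curve is $P\cdot H$, computed on a common resolution of $S$ and $T$, and this is at most $A\cdot L$ by Lemma \ref{lem-scroll}. A general linear combination of affine coordinates on $\PP^3$ generates $\CC(\Gamma)$ over $\CC(y)$ and has degree at most $A\cdot L$. So $\Gamma$ is birational to a curve in $\PP^1\times\PP^1$ of bidegree at most $(P^2,A\cdot L)$, and
$$\gamma\leq P^2\,(A\cdot L)=O(d^{3/2}).$$

We claim that $\mu(T)\leq28+30\gamma$. Every $(-1)$-curve on $T$ has positive $P$-degree, and $K_T\cdot P+P^2=2\gamma-2$. If $T$ is not ruled, the claim follows from Lemma \ref{lem-moduli} (3) with $a=b=1$. It is clear if $T=\PP^2$. If $T$ is a $\PP^1$-bundle, then $\Gamma$ dominates the base, and $\mu(T)\leq6\gamma$ by Lemma \ref{lem-moduli} (1). In the remaining case, $P+K_T$ is nef by the cone theorem. Then $-K_T^2\leq P^2+2K_T\cdot P\leq4\gamma$, and Lemma \ref{lem-moduli} (2) gives $\mu(T)\leq18+8\gamma$. Thus $T$ costs $O(d^{3/2})$ parameters.

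\textbf{Step 2:} The map $\psi$. It is determined by the pullbacks of six general hyperplanes of $\PP^5$, chosen over $k$, and five constants. By Lemma \ref{lem-curves}, each pullback costs at most $P^2+1$ parameters. So $\psi$ costs $O(\sqrt d)$ parameters.

\textbf{Step 3:} Two plane sections. Choose general coordinates on $\PP^3$ over $k$, and let $C,C'\subset S$ be the pullbacks of $x_0=0$ and $x_1=0$. We may assume that $C$ and $C'$ are not contracted by $S\dashrightarrow T$ and that they avoid the images of the curves contracted by $T\dashrightarrow S$. Let $C_T$ and $C'_T$ be their strict transforms on $T$. Then the function $z=x_1/x_0$ on $T$ has divisor $C'_T-C_T$. By adjunction, the Hodge index theorem, Lemma \ref{lem-scroll} and (\ref{eq-P}),
$$2g-2-K_T\cdot C_T\leq C_T^2\leq\frac{(P\cdot C_T)^2}{P^2}\leq\frac{(d+3\sqrt d)^2}2=\frac{d^2}2+O(d^{3/2}).$$
Since $g>d^2/4$, Lemma \ref{lem-curves} shows that $C_T$ costs at most $d^2/4+O(d^{3/2})$ parameters. The same holds for $C'_T$. The function $z$ then costs at most one more parameter.

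Since the coordinates are general, the line $\psi(x)$ misses the axis $x_0=x_1=0$ for general $x\in T$. The image of $x$ in $X$ is therefore the unique point where $\psi(x)$ meets the plane $x_1=z(x)x_0$. Hence $T$, $\psi$ and $z$ determine $X$. Adding the costs proves the theorem.
\end{proof}

Theorems \ref{thm-monoids} and \ref{thm-gap}, together with the family of cones, prove Theorem \ref{thm-intro}.

\end{document}
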